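\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand\X{{\vec{x}}}
\newcommand\R{{\cal R}}
\newcommand\Pm{P_{\rm miss}}
\newcommand\Pd{P_{\rm dark}}
\newcommand\im{{\rm Im}\,}
\begin{document}
\title{Local measurement of a relativistic particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How well can a local apparatus measure where in spacetime a
relativistic particle is?  Marolf and Rovelli obtained Lorentz
invariant probabilities for this measurement from an acausal
single-particle model, at weak coupling and for small regions.  We
obtain them from an exactly covariant and causal detector for a free
scalar field of mass $m$, nonperturbatively and for bounded regions of
any size and shape.  A detector of duration $T$ gives the ideal
detection probability, at unit efficiency, up to an error
$O(e^{-mT/2})$.  We then find sharp large-$T$ limits for all local
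detectors.  In a double cone of height $T$, the least sum of the miss
and dark count probabilities is of exact order $e^{-mT}/mT$, and we
determine the full trade-off between their decay rates.  At dark count
probability $\epsilon$, the threshold for detecting a particle of
energy $E$ is $\ln(1/\epsilon)=\pi T(E+m)/2$.
\end{abstract}
\maketitle

\section{Introduction}

Can a detector of a single relativistic particle be covariant, causal
and efficient at the same time?  If it can be so only approximately,
what is the best approximation that a given amount of spacetime
allows?

Marolf and Rovelli \cite{MR} addressed covariance.  They coupled a
positive frequency particle to a pointer in a spacetime region $\R$,
and found that the pointer measures a smeared Philips state
$|\R\rangle$ \cite{phil}.  After dividing by the efficiency, the
probability of a detection in $\R_2$ following one in $\R_1$ is
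\begin{equation}\label{post}
P_{\R_2\R_1}=\frac{|W(\R_2,\R_1)|^2}{W(\R_1,\R_1)\,W(\R_2,\R_2)},
\end{equation}
where $W$ is the invariant propagator integrated over the two regions.
This is the postulate of Reisenberger and Rovelli \cite{rr}.  The
derivation requires weak coupling, hence low efficiency, and regions
over which the wave function is nearly constant.  Lorentz invariance
is obtained only in this limit.  The model is also acausal, and its
authors concluded that it is not a limit of local devices in field
theory.

Much has since been learned about such devices.  Fewster and Verch
\cite{FV} gave a covariant measurement theory, which is free of the
superluminal signalling pointed out by Sorkin \cite{sorkin,BFR}.  In
that theory every local observable of the free scalar field can be
measured \cite{FJR,fewster}, although not every state change can be
realized \cite{MSN}.  But $|\R\rangle\langle\R|$ is not a local
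observable.  By the Reeh-Schlieder theorem \cite{RS}, a local detector
that ever clicks must sometimes click in the vacuum.  These dark
counts are present, for instance, in Moretti's localization
observables built from the energy density \cite{moretti}; see
\cite{GS} for a review.  The closest quantitative work is that of
Falcone and Conti \cite{FC1,FC2}.  They bound the click probability of
a local detector in terms of its dark count probability, and evaluate
the bound for coherent states, without claiming that it is attained.
To our knowledge the optimal performance of a local single-particle
detector has not been determined.

In this paper we first remove the restrictions of \cite{MR}.  Consider
a free scalar field of mass $m>0$, with $\hbar=c=1$.  To every bounded
region $\R$ and duration $T\ge4/m$ we associate, in an exactly
covariant way, a local projector $\Pi$ such that
\begin{equation}\label{main}
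\big\|\,\Pi\Psi-\langle\R|\Psi\rangle\,|\R\rangle\,\big\|\le3\delta
\end{equation}
for all normalized states $\Psi$ with at most one particle.  Here
\begin{equation}\label{delta}
\delta=\frac{4}{\pi mT\,I_0(mT/2)}\sim\frac{4\,e^{-mT/2}}{\sqrt{\pi mT}}
\end{equation}
does not depend on $\R$, and $I_0$ is the modified Bessel function.
We give a local interaction that measures $\Pi$ exactly, and whose
two-detector probabilities reproduce (\ref{post}) with no efficiency
factor.

We then show that nothing better is possible.  Consider all detectors
confined to the double cone ${\cal O}_T=\{|t|+|\X|<T/2\}$.  Let $\Pm$
be the probability of missing the state $|\R\rangle$, and $\Pd$ that
of clicking in the vacuum.  For fixed $\R$ and large $T$,
\begin{equation}\label{sum}
c\,\frac{e^{-mT}}{mT}\le\inf\,(\Pm+\Pd)\le C\,\frac{e^{-mT}}{mT},
\end{equation}
with positive constants $c,C$.  One error can be traded for the other.
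Given $a,b>0$, there are detectors with $\Pm\le e^{-amT+o(T)}$ and
$\Pd\le e^{-bmT+o(T)}$ if and only if, for some $0<\alpha<\pi$,
\begin{equation}\label{curve}
\begin{gathered}
a\le\kappa(\alpha),\qquad b\le\kappa(\pi-\alpha),\\
\kappa(\alpha)\equiv\sin\alpha-\alpha\cos\alpha .
\end{gathered}
\end{equation}
Finally, let $\psi$ be any one-particle state and let $\lambda\ge m$.
Call $\eta_T(\psi)$ the supremum of its detection probability over
detectors in ${\cal O}_T$ with
\begin{equation}\label{eps}
\Pd\le\epsilon_T\equiv e^{-\pi T(\lambda+m)/2}.
\end{equation}
Then
\begin{equation}\label{threshold}
\lim_{T\to\infty}\eta_T(\psi)={\rm Prob}_\psi(E>\lambda).
\end{equation}

The argument rests on two observations.  The first is that the mass
gap lets an apparatus of finite duration separate positive from
negative frequencies with exponential accuracy.  Frequency filtering
is the idea behind the almost local detectors of Araki and Haag
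\cite{AH}, and local modes with a small negative frequency part were
used by Gulla and Skaar to approximate single photons \cite{GS}.  The
second observation is a converse.  Every local detector, however
nonlinear, defines entire functions of the energy that behave as
frequency filters of the same duration.  The optimization over
detectors thus becomes a problem in one complex variable.

As a by-product we obtain the large-radius limit of the one-particle
modular Hamiltonian of a ball for the massive field.

\section{Field theory and Philips states}

We write $x=(\X,t)$, $px=Et-\vec p\cdot\X$ and
$\hat f(p)=\int d^4x\,f(x)e^{ipx}$.  One-particle states are functions
on the upper mass shell, square integrable for
$d\Gamma=d^3p/(16\pi^3E)$.  We denote their energy operator by $H$,
and the vacuum by $\Omega$.  The smeared real field is
\begin{equation}
\begin{gathered}
\phi(f)=a^\dagger(f_+)+a(f_-),\\
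f_+(p)=\hat f(p),\qquad f_-(p)=\overline{\hat f(-p)},
\end{gathered}
\end{equation}
with $a$ antilinear in its argument.  If $f$ is supported in a time
interval of length $L$, the Schwarz inequality gives
$\|f_\pm\|^2\le(L/2m)\int|f|^2$.  We may therefore smear with any
square integrable function of compact support.

The operators $e^{i\phi(f)}$, with $f$ real and supported in an open
set $\cal O$, generate the von Neumann algebra of $\cal O$.  By a
detector in $\cal O$ we mean any operator $0\le A\le1$ in this
algebra.  For a normalized state $\psi$,
\begin{equation}
\Pm=\langle\psi|(1-A)\psi\rangle,\qquad
\Pd=\langle\Omega|A\Omega\rangle .
\end{equation}
Our bounds on general detectors use only that $A$ commutes with the
field at spacelike separation from $\cal O$.

Let $\R$ be a bounded set of positive volume, and let
$W(x;y)=\langle\Omega|\phi(x)\phi(y)\Omega\rangle$.  This is the
invariant propagator of \cite{MR}, up to a constant that cancels in
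(\ref{post}).  The smeared Philips state is
\begin{equation}
|\R\rangle=\phi(f_\R)\Omega,\qquad f_\R=W(\R,\R)^{-1/2}\,1_\R ,
\end{equation}
where $1_\R$ is the characteristic function of $\R$.  Thus
$P_{\R_2\R_1}=|\langle\R_2|\R_1\rangle|^2$.

A region carries its own rest frame.  Put the origin at the centroid
of $\R$ and let $u$ be the future unit timelike vector that minimizes
$\int_\R(ux)^2d^4x$.  This quadratic form is positive definite, so a
minimum exists.  In the rest frame of a minimum its mixed components
vanish, and it reads $M^{00}(1+\vec u^{\,2})+M^{ij}u_iu_j$.  Hence the
minimum is unique.  We use this frame, so that no external frame
enters the detector, and we fix $r$ such that ${\cal O}_{2r}$ contains
the closure of $\R$.  Unless stated otherwise, $C$ and $c$ denote
positive constants independent of $T$ and of the detector.

\section{A local particle detector}\label{det}

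Call a {\em filter of duration $T$} an entire function $\sigma(E)$
that is real and bounded on the real axis, and bounded elsewhere by a
polynomial in $|E|$ times $e^{T|\im E|/2}$.  By the
Paley-Wiener-Schwartz theorem, it is the Fourier transform of a
distribution supported in $|t|\le T/2$.  Given $f$, define $F$ by
$\hat F=\sigma(E)\hat f$.  Then $F$ is square integrable, and
\begin{equation}
F_\pm=\sigma(\pm H)f_\pm .
\end{equation}
It is supported in the tube swept out by the support of $f$ under time
translations with $|t|\le T/2$.  For $f=f_\R$ this tube lies in
${\cal O}_{T+2r}$.

Suppose that $N=\|F_+\|^2-\|F_-\|^2$ is positive.  Then
\begin{equation}
B=\frac{\phi(F)^\dagger}{\sqrt N}=\frac{a(F_+)+a^\dagger(F_-)}{\sqrt N}
\end{equation}
satisfies $[B,B^\dagger]=1$.  It is the lowering operator of an
oscillator whose canonical variables are fields smeared in the tube.
We define $\Pi$ as the projector on the excited states of this
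oscillator.  It belongs to the algebra of any neighborhood of the
tube.

Since $\Pi\le B^\dagger B$, and since $F_+=\sqrt N B^\dagger\Omega$ is
orthogonal to the kernel of $B$, we have
\begin{equation}\label{basic}
\|\Pi\Psi\|\le\|B\Psi\|,\qquad \Pi F_+=F_+ .
\end{equation}
In particular, for the state $\psi=f_+$,
\begin{equation}\label{errors}
\Pm\le\|\psi-F_+\|^2,\qquad \Pd\le\|F_-\|^2/N .
\end{equation}

We want $\sigma$ close to one for $E\ge m$ and close to zero for
$E\le-m$.  (The best symmetric approximation of this kind was studied
in \cite{EY}.)  An explicit choice comes from the Kaiser window
\cite{kaiser}.  With $k^2=E^2-m^2$, its Fourier transform is
\begin{equation}
\int_{-T/2}^{T/2}\!dt\;I_0\big(m\sqrt{T^2/4-t^2}\big)\,e^{iEt}
=\frac{2\sin(kT/2)}{k}.
\end{equation}
We set
\begin{equation}\label{kaiser}
\sigma(E)=\frac1{\pi I_0(mT/2)}\int_{-\infty}^E\!dE'\,
\frac{\sin(k'T/2)}{k'} .
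\end{equation}
This is a filter of duration $T$.  Fourier inversion at $t=0$ gives
$\sigma(+\infty)=1$, and so $\sigma(E)+\sigma(-E)=1$.  For $E\ge m$,
the second mean value theorem gives
\begin{equation}
\left|\int_k^\infty\!dk'\,\frac{\sin(k'T/2)}{\sqrt{k'^2+m^2}}\right|
\le\frac4{ET}.
\end{equation}
Therefore $|1-\sigma(E)|=|\sigma(-E)|\le\delta$, with $\delta$ as in
(\ref{delta}).

Now take $f=f_\R$, so that $f_\pm=|\R\rangle$, and take $mT\ge4$, so
that $\delta<1/4$.  Then
\begin{equation}\label{small}
\begin{gathered}
\|\,|\R\rangle-F_+\|=\|F_-\|\le\delta,\\
N=\langle\R|1-2\sigma(-H)|\R\rangle\ge1/2 .
\end{gathered}
\end{equation}
Let $e=F_+/\|F_+\|$.  Write a normalized state with at most one
particle as $\Psi=\langle e|\Psi\rangle e+\Psi'$.  Then
$a(F_+)\Psi'=0$, and (\ref{basic}) gives
\begin{equation}
\|\Pi\Psi-\langle e|\Psi\rangle e\|
\le\frac{\|a^\dagger(F_-)\Psi'\|}{\sqrt N}
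\le\frac{\sqrt2\,\delta}{\sqrt N}\le2\delta .
\end{equation}
The projectors on $e$ and on $|\R\rangle$ differ in norm by the sine
of the angle between these vectors, which is at most $\delta$ by
(\ref{small}).  This proves (\ref{main}).

Equation (\ref{main}) is the formula of \cite{MR} for the detection
branch, with the efficiency equal to one and no condition on the size
of $\R$ or on the wave function.  The projector depends only on $\R$
and on the number $T$.  Hence, for every proper orthochronous
Poincar\'e transformation $g$, represented by $U(g)$,
\begin{equation}
U(g)\,\Pi_\R\,U(g)^\dagger=\Pi_{g\R}.
\end{equation}

Consider two detectors, and apply the projection postulate in its
local form \cite{HK}.  Let $q=|\langle\R_1|\Psi\rangle|>3\delta$.  By
(\ref{main}), the sine of the angle between $\Pi_1\Psi$ and
$|\R_1\rangle$ is at most $3\delta/q$.  Probabilities in two pure
states differ by at most this sine.  Using (\ref{main}) again for
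$\Pi_2$, we find
\begin{equation}\label{two}
\left|\frac{\|\Pi_2\Pi_1\Psi\|^2}{\|\Pi_1\Psi\|^2}-P_{\R_2\R_1}\right|
\le3\delta\Big(1+\frac1q\Big).
\end{equation}
The conditional probability on the left is an exactly Lorentz
invariant function of $\R_1$, $\R_2$ and $\Psi$, for every $T$.  More
generally, take $n$ detectors and any sequence of detections and
non-detections.  Replacing the projectors by the ideal ones one at a
time shows that the branch differs from the ideal branch by at most
$3n\delta$.

\section{Causal dynamics}\label{dyn}

The projection postulate applied directly to a field can lead to
superluminal signalling, even for a local projector \cite{sorkin}.  We
therefore obtain the detection branch from an interaction.  We use the
coupling introduced by Fewster, Jubb and Ruep \cite{FJR} and made
compact by Fewster \cite{fewster}, which exchanges the system and the
apparatus in a bounded region.  The point that needs proof is that the
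edge of this region does not fill the outgoing state with pairs.

The apparatus is a second real field $\chi$ of mass $m$.  With
$\Phi=\phi+i\chi$, the Lagrangian is
\begin{equation}\label{lag}
{\cal L}=\tfrac12\,\overline{D_\mu\Phi}\,D^\mu\Phi-\tfrac12m^2|\Phi|^2,
\quad D_\mu=\partial_\mu-iVu_\mu ,
\end{equation}
where $V=T^{-1}v(t/T)\,w(|\X|/T)$.  The real profiles are smooth and
fixed once and for all.  The function $v$ is supported in $(-1/2,1/2)$
and has integral $\pi/2$, while $w$ equals one on $[0,3]$ and vanishes
beyond $4$.  We assume $T\ge2r$ and $mT\ge4$.  The apparatus is
initially loaded with one quantum, in the state $\chi(f_\R)\Omega$.
Its pointer is the projector $\Pi'$, built from the outgoing $\chi$ as
$\Pi$ was built from $\phi$.

The theory (\ref{lag}) is linear, hyperbolic and covariantly
determined by $\R$.  It is a measurement scheme in the sense of
\cite{FV}.  Such schemes, with causally orderable coupling regions,
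give probabilities independent of the causal order chosen, and do not
signal faster than light \cite{FV,BFR}.

Where $w=1$, the potential is removed by the phase $\exp(i\int^tV)$,
which goes from $1$ to $i$.  The outgoing data at $t=0$ in the ball
$|\X|<T$ depend only on the data at $t=-T/2$ in the ball $|\X|<5T/2$.
Hence $\Phi_{\rm out}=i\Phi_{\rm in}$ throughout ${\cal O}_{2T}$.  In
terms of the scattering operator $S$, whose existence is shown below,
\begin{equation}\label{swap}
S^\dagger\chi S=\phi,\qquad S^\dagger\phi S=-\chi
\qquad{\rm in}\ {\cal O}_{2T}.
\end{equation}
It follows that $\Pi'S=S\Pi$.  The pointer clicks with probability
exactly $\langle\Psi|\Pi\Psi\rangle$.

To bound the pair creation, use units in which $T=1$.  The potential
is then fixed and the mass is $M=mT$.  Let
$\omega=(M^2-\vec\nabla^2)^{1/2}$, and give the classical data
$(\Phi,D_0\Phi)$ the squared norm
$\|\omega^{1/2}\Phi\|^2+\|\omega^{-1/2}D_0\Phi\|^2$.  The free
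evolution is a unitary group $e^{-iht}$, with $h=\pm\omega$ on the
ranges of the frequency projectors $P_\pm$.  The perturbation is
multiplication of both components by $iV$.

Multiplication by a test function $\zeta(\X)$ has, in orthonormal
momentum variables, the kernels
$\hat\zeta(\vec p-\vec q)(\omega_p/\omega_q)^{\pm1/2}$.  Since
$\omega_p/\omega_q\le1+|\vec p-\vec q|$, it is bounded uniformly in
$M$.  For the same reason, in the Hilbert-Schmidt norm,
\begin{equation}\label{hs}
\|\zeta e^{-\tau\omega}\|_{\rm HS}\le C\tau^{-3/2}.
\end{equation}

Let $s$ be the classical scattering operator.  Then
$s(t')=e^{iht'}se^{-iht'}$ is the scattering operator of the delayed
potential $V(\X,t-t')$.  The $n$th $t'$-derivative of the $j$th term of
its Dyson series is bounded by $j^nC_n^j/j!$.  So the derivatives
$s_n=s^{(n)}(0)$ are bounded uniformly in $M$.  Choose $\zeta=1$ on
$|\X|\le6$.  For $|t'|\le1$, data supported outside this ball never
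meet the potential.  Thus $s_n=s_n\zeta$ for $n\ge1$.

Now let $\beta=P_+sP_-$.  We have
$P_+s(t')P_-=e^{i\omega t'}\beta e^{i\omega t'}$, which extends
analytically to $\im t'>0$.  Therefore
\begin{equation}
\frac{d^n}{d\tau^n}\,e^{-\tau\omega}\beta e^{-\tau\omega}
=i^n\,e^{-\tau\omega}P_+s_n\,\zeta e^{-\tau\omega}P_- .
\end{equation}
Integrate $n\ge2$ times from $\tau=\infty$, and use (\ref{hs}) and
$\omega\ge M$.  This gives
\begin{equation}
\|\beta\|_{\rm HS}\le C_n\!\int_0^\infty\!d\tau\,\tau^{n-5/2}e^{-M\tau}
=C_n'\,M^{3/2-n}.
\end{equation}
The same holds for $P_-sP_+$.  By Shale's theorem \cite{shale}, a
Bogoliubov transformation whose frequency mixing blocks are
Hilbert-Schmidt is implemented by a unitary $S$.  The mean number
$\bar n$ of quanta that it creates from the joint vacuum $\Omega_2$ is
the sum of the two squared Hilbert-Schmidt norms.  With a suitable
phase for $S$, the vector $\xi=S\Omega_2-\Omega_2$ then satisfies
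$\|\xi\|^2\le2\bar n$.

Let $X=\phi(f_\R)\chi(f_\R)$, so that
$X\Omega_2=|\R\rangle\otimes|\R\rangle$ and $\|X^2\Omega_2\|=3$.  By
(\ref{swap}), $SX=-XS$.  Hence
\begin{equation}
\|SX\Omega_2+X\Omega_2\|^2=\langle\xi|X^2\xi\rangle\le6\|\xi\| .
\end{equation}
Combining this with $\Pi'S=S\Pi$ and (\ref{main}), we obtain
\begin{equation}\label{branch}
\Pi'S\,\big(\Psi\otimes|\R\rangle\big)
=-\langle\R|\Psi\rangle\,|\R\rangle\otimes|\R\rangle+O(M^{-n})
\end{equation}
for every $n$.  The error is uniform in $\R$ and in normalized $\Psi$
with at most one particle.  The apparatus absorbs the particle and
releases its own quantum.  On the detection branch, the net effect is
the projection on the Philips state.

For two causally ordered detectors we apply (\ref{branch}) twice.  The
probability that both click is
\begin{equation}
|\langle\R_1|\Psi\rangle|^2\,P_{\R_2\R_1}+O\big((mT)^{-n}\big).
\end{equation}
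If the regions are at relative rest, $T$ may be as large as the time
between their centroids.

We add two remarks.  First, the exchange (\ref{swap}) can be produced
in any given bounded region by a wide enough pulse, however short.
Take two successive pulses, each of which produces it on both tubes.
The second pointer then measures $\Pi_2$ on the initial state of the
first apparatus, and the joint probability is exactly
\begin{equation}
\langle\Psi|\Pi_1\Psi\rangle\,\langle\R_1|\Pi_2|\R_1\rangle .
\end{equation}
The conditional probability is within $3\delta$ of (\ref{post}), for
arbitrary regions and with no upper limit on $T$.  Second, with a
short pulse and a narrow edge, the coupling that measures $\Pi$ fits
in any double cone larger than ${\cal O}_{T+2r}$.  The same is true
for all the detectors constructed below.

\section{Limits on local detectors}\label{lim}

Let $A$ now be any detector in ${\cal O}_T$, and let
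$\psi=\phi(f)\Omega$ be normalized, with $f$ fixed and supported in
${\cal O}_T$.  Define two one-particle vectors $\xi_\pm$ by
\begin{equation}\label{xi}
\langle\psi'|\xi_+\rangle=\langle\psi'|A\psi\rangle,\quad
\langle\xi_-|\psi'\rangle=\langle A\Omega|\phi(f)\psi'\rangle ,
\end{equation}
for all one-particle states $\psi'$.  The operator $\phi(f)$ is
bounded on such states.  Since $A^2\le A$ and $(1-A)^2\le1-A$,
\begin{equation}\label{red}
\|\psi-\xi_+\|^2\le\Pm,\qquad\|\xi_-\|^2\le C\,\Pd .
\end{equation}
If a real test function $g$ is supported at spacelike separation from
${\cal O}_T$, then $\phi(g)$ commutes with $A$ and with $\phi(f)$.
Therefore
\begin{equation}\label{pair}
\langle g_+|\xi_+\rangle=\langle\xi_-|g_+\rangle .
\end{equation}
We call any two vectors with this property a {\em local pair}.

Equation (\ref{pair}) says that the Klein-Gordon solution
\begin{equation}
\Xi(x)=\int d\Gamma\,\big(\xi_+e^{-ipx}-\overline{\xi_-}\,e^{ipx}\big)
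\end{equation}
vanishes at spacelike separation from ${\cal O}_T$.  Its data $\Xi$
and $i\partial_t\Xi$ at $t=0$ are thus supported in $|\X|\le T/2$.
Their spatial Fourier transforms $\Xi_0$ and $\Xi_1$ are entire, and
on the upper mass shell
\begin{equation}
\Xi_1+E\,\Xi_0=\xi_+(\vec p),\qquad
\Xi_1-E\,\Xi_0=\overline{\xi_-(-\vec p)} .
\end{equation}
Let $Y$ be a real normalized spherical harmonic of degree $\ell$, and
set
\begin{equation}
G(E)=k^{-\ell}\!\int\! d^2n\;Y(\vec n)\,
\big[\Xi_1(k\vec n)+E\,\Xi_0(k\vec n)\big].
\end{equation}
Each of the two angular integrals has parity $(-1)^\ell$ in $k$.  Each
vanishes to order $\ell$ at $k=0$, because $Y$ is orthogonal to
polynomials of lower degree.  With $k^2=E^2-m^2$, the function $G$ is
therefore entire in $E$.  By the Paley-Wiener-Schwartz theorem and
$|\im k|\le|\im E|+m$,
\begin{equation}\label{type}
|G(E)|\le C_G\,(1+|E|)^{n}\,e^{T|\im E|/2}
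\end{equation}
for some $n$ and $C_G$.  We use this bound only to move contours.
Bessel's inequality on the sphere gives
\begin{equation}\label{bessel}
\int_m^\infty\!dE\;k^{2\ell+1}\,|G(\pm E)|^2\le16\pi^3\|\xi_\pm\|^2 .
\end{equation}
A single entire function thus controls the response to the particle,
at $E\ge m$, and is controlled by the dark counts, at $E\le-m$.

Take now $\psi=|\R\rangle$, $\ell=0$ and $T\ge4r$.  The corresponding
partial wave of $|\R\rangle$ is
\begin{equation}
G_\R(E)=\sqrt{4\pi}\int d^4x\,f_\R(x)\,e^{iEt}\,\frac{\sin k|\X|}{k|\X|}.
\end{equation}
It is entire.  Moreover $G_\R(0)>0$, since the integrand is positive
on $\R$ at $k=im$.\footnote{Applied to $1_\R$, this also shows that
$W(\R,\R)\ne0$.}  So $G_\R(m\cos\alpha)\ne0$ for $\alpha=\pi/2$, and
for all but finitely many $\alpha$ in $(0,\pi)$.  Fix such an
$\alpha$.

Write $E=m\cosh\theta$ with $\theta=\rho+i\nu$ and $0\le\nu\le\pi$.
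With $\Lambda=mT/2$, define
\begin{equation}
Z(\theta)=\sinh\theta\;e^{-\theta^2}\,
e^{i\Lambda(\sinh\theta-\theta\cos\alpha)} .
\end{equation}
The last factor has modulus
$e^{-\Lambda(\cosh\rho\sin\nu-\nu\cos\alpha)}$.  It compensates the
exponential in (\ref{type}), so $GZ$ decays as a Gaussian in $\rho$
throughout the strip.  Cauchy's theorem gives
\begin{equation}
J\equiv\int_{\nu=0}\!G_\R Z=\int_{\nu=0}\!(G_\R-G)Z+\int_{\nu=\pi}\!GZ .
\end{equation}
On both edges $|k\,dE|=m^2\sinh^2\!\rho\,d\rho$.  We apply the Schwarz
inequality, then Bessel's inequality for $\psi-\xi_+$ and for $\xi_-$,
and finally (\ref{red}).  The result is
\begin{equation}\label{Jup}
|J|^2\le C\,\big(\Pm+e^{2\pi\Lambda\cos\alpha}\,\Pd\big).
\end{equation}

The integral $J$ does not involve the detector.  In the strip,
$|G_\R|\le Ce^{mr\cosh\rho\sin\nu}$, so we may move its contour to
$\nu=\alpha$.  There the exponent proportional to $\Lambda$ is
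\begin{equation*}
-\Lambda\big[\kappa(\alpha)+(\cosh\rho-1)\sin\alpha
-i(\sinh\rho-\rho)\cos\alpha\big].
\end{equation*}
Put $\rho=\rho'/\sqrt\Lambda$ and factor out
$e^{-\Lambda\kappa(\alpha)}$.  Since $\Lambda\ge2mr$, the remaining
integrand is bounded by $Ce^{-\rho'^2\sin\alpha/4}$.  By dominated
convergence,
\begin{equation}
\sqrt\Lambda\,e^{\Lambda\kappa(\alpha)}J\;\to\;
i\sqrt{2\pi\sin\alpha}\;e^{\alpha^2}G_\R(m\cos\alpha)\ne0 .
\end{equation}
We insert this in (\ref{Jup}) and use
$\kappa(\alpha)+\pi\cos\alpha=\kappa(\pi-\alpha)$.  For large $T$,
every detector in ${\cal O}_T$ thus obeys
\begin{equation}\label{lower}
e^{mT\kappa(\alpha)}\,\Pm+e^{mT\kappa(\pi-\alpha)}\,\Pd\ge\frac c{mT}.
\end{equation}

At $\alpha=\pi/2$ this is the lower bound in (\ref{sum}).  The
detector of Section \ref{det}, with duration $T-2r$, lies in
${\cal O}_T$.  By (\ref{errors}) and (\ref{small}) it has
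$\Pm+\Pd\le3\delta^2$, with $\delta$ evaluated at $T-2r$.  This is the
upper bound in (\ref{sum}).  That detector is therefore optimal up to
a factor independent of $T$.

Equation (\ref{lower}) also shows that (\ref{curve}) is necessary.
The function $\kappa$ increases from $0$ to $\pi$.  If no $\alpha$
satisfies (\ref{curve}), the nonempty open sets $\{\kappa(\alpha)<a\}$
and $\{\kappa(\pi-\alpha)<b\}$ cover $(0,\pi)$, and so they overlap.
At an admissible $\alpha$ in the overlap, the left side of
(\ref{lower}) would decay exponentially, which is impossible.

\section{Optimal detectors}\label{opt}

To reach the rest of the curve (\ref{curve}), we need filters with
unequal errors on the two sides of a gap $(E_1,E_2)$.  Let
$\mu=(E_2-E_1)/2$ and fix $0<\alpha<\pi$.  By a shift and a rescaling
of the energy we may take the gap to be $(-1,1)$.

Write $z=\cosh(\rho+i\nu)$ with $0\le\nu\le\pi$, and let
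\begin{equation}
{\cal U}(z)=\cosh\rho\,\sin\nu-\nu\cos\alpha .
\end{equation}
This function is continuous in the plane, and harmonic off the two
real half lines $|z|\ge1$.  It equals $0$ on the right half line,
$-\pi\cos\alpha$ on the left one, and $\kappa(\alpha)$ at
$z_0=\cos\alpha$.  Since $|\cos\alpha|<1$, every point of the half
lines is a local minimum.  Hence $\cal U$ is subharmonic.  Also,
${\cal U}\le|\im z|+C$.  Its gradient has modulus
$|z-z_0|/|z^2-1|^{1/2}$.  For $L\ge1$, the function $L\,\cal U$
therefore varies by a bounded amount on every disc of radius $L^{-2}$.

We use H\"ormander's theorem (\cite{horm}, Theorem 4.4.2).  If
$\varphi$ is subharmonic in the plane, the equation
$\bar\partial y=j$ has a solution with
\begin{equation}\label{horm}
\int|y|^2\,e^{-\varphi}\,(1+|z|^2)^{-2}\le\int|j|^2\,e^{-\varphi},
\end{equation}
whenever the right side is finite.  Take
\begin{equation}
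\varphi=2L\,[{\cal U}-\kappa(\alpha)]+2\ln|z-z_0|
\end{equation}
and $j=\bar\partial\zeta$.  Here $\zeta$ is a smooth bump, equal to
one for $|z-z_0|<L^{-2}/2$ and to zero for $|z-z_0|>L^{-2}$, with
gradient at most $CL^2$.  The right side of (\ref{horm}) is at most
$CL^4$.  Near $z_0$ the solution $y$ is holomorphic, and the singular
weight forces $y(z_0)=0$.  So $g=\zeta-y$ is entire, $g(z_0)=1$, and
\begin{equation}
\int|g|^2\,e^{-2L[{\cal U}-\kappa(\alpha)]}\,(1+|z|^2)^{-3}\le CL^4 .
\end{equation}
The mean value inequality on discs of radius $L^{-2}$ gives
\begin{equation}\label{gbound}
|g(z)|^2\le CL^8\,(1+|z|^2)^3\,e^{2L[{\cal U}(z)-\kappa(\alpha)]}.
\end{equation}

For large $T$, choose $2L+8=T/2$ and set
\begin{equation}
{\cal D}(z)=g(z)\,\overline{g(\bar z)}
\left[\frac{\sin(z-z_0)}{z-z_0}\right]^8 .
\end{equation}
On the real axis $\cal D$ is nonnegative and integrable, and its
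Fourier transform is supported in $|t|\le T/2$.  Fourier inversion
gives $1={\cal D}(z_0)\le(T/2\pi)\int{\cal D}$.  Then
$\sigma(E)=\int_{-\infty}^E{\cal D}\big/\!\int{\cal D}$ is a filter of
duration $T$, with $0\le\sigma\le1$ on the real axis.  We estimate its
two tails with (\ref{gbound}) and restore the units:
\begin{equation}\label{filter}
\begin{aligned}
1-\sigma(E)&\le CT^9e^{-\mu T\kappa(\alpha)/2}, & E&\ge E_2,\\
\sigma(E)&\le CT^9e^{-\mu T\kappa(\pi-\alpha)/2}, & E&\le E_1 .
\end{aligned}
\end{equation}

Apply this filter to $f_\R$, with the gap $(-m,m)$ and duration
$T-2r$.  Then $N\to1$, and (\ref{errors}) gives a detector in
${\cal O}_T$ with
\begin{equation}
\begin{aligned}
\Pm&\le CT^{18}e^{-mT\kappa(\alpha)},\\
\Pd&\le CT^{18}e^{-mT\kappa(\pi-\alpha)} .
\end{aligned}
\end{equation}
This completes the proof of (\ref{curve}).

\section{The energy threshold}

At the end $\alpha\to0$ of the curve, the dark counts fall as
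$e^{-\pi mT}$ while the particle is still detected almost surely.
What happens if we demand fewer dark counts than this?

Fix $\lambda\ge m$, let $\mu=(\lambda+m)/2$, and let $Q(\lambda)$ be
the one-particle projector on $H>\lambda$.  Both $\eta_T(\psi)$ and
$\|Q(\lambda)\psi\|^2$ are Lipschitz functions of the unit vector
$\psi$, uniformly in $T$.  It therefore suffices to prove
(\ref{threshold}) on the dense set $\psi=\phi(f)\Omega$, with $f$ a
complex test function supported in some ${\cal O}_{2r}$.

For the lower bound, take $\lambda'>\lambda$.  Choose $\alpha$ so
small that $(\lambda'+m)\kappa(\pi-\alpha)>\pi(\lambda+m)$.  Apply to
$f$ the filter (\ref{filter}), with gap $(-m,\lambda')$ and duration
$T-2r$.  Then
\begin{equation}\label{ach}
\begin{gathered}
\|F_-\|^2=o(\epsilon_T),\\
\limsup\|\psi-F_+\|^2\le1-\|Q(\lambda')\psi\|^2 .
\end{gathered}
\end{equation}
Also $\liminf N\ge\|Q(\lambda')\psi\|^2$, which we may assume
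positive.  We use (\ref{errors}) and let $\lambda'$ decrease to
$\lambda$.  This gives $\liminf\eta_T\ge\|Q(\lambda)\psi\|^2$.

The upper bound is trivial for $\lambda=m$, so let $\lambda>m$.
Consider any family of local pairs with
\begin{equation}\label{family}
\|\xi_+\|\le C,\qquad\|\xi_-\|^2\le C\epsilon_T .
\end{equation}
For each partial wave $G$ we now write
$E=(\lambda-m)/2+\mu\cosh\theta$, put $\Lambda=\mu T/2$, and use
\begin{equation}
Z(\theta)=\sinh^{\ell+1}\!\theta\;e^{-\theta^2}\,
e^{i\Lambda(\sinh\theta-\theta)} .
\end{equation}
Again $GZ$ decays as a Gaussian in the strip.  The two edges
correspond to $E\ge\lambda$ and $E\le-m$.  On both of them
$|k|\ge m|\sinh\rho|$ and $|dE|=\mu|\sinh\rho|\,d\rho$.  By
(\ref{bessel}), the integral of $|GZ|$ over the edges is at most
$C(\|\xi_+\|+e^{\pi\Lambda}\|\xi_-\|)$.  This is bounded, because
$e^{2\pi\Lambda}=1/\epsilon_T$.  Cauchy's formula at $\theta=i\nu$ then
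gives
\begin{equation}
\big|G\big(\tfrac{\lambda-m}2+\mu\cos\nu\big)\big|
\le C\,e^{-\Lambda(\nu-\sin\nu)},
\end{equation}
uniformly for $\nu$ in compact subsets of $(0,\pi)$.  Every partial
wave of $\xi_+$ thus tends to zero locally uniformly on $m<E<\lambda$.
As $\|\xi_+\|$ is bounded,
\begin{equation}\label{weak}
[1-Q(\lambda)]\,\xi_+\to0\quad\hbox{weakly}.
\end{equation}

The pairs (\ref{xi}) of detectors obeying (\ref{eps}) satisfy
(\ref{family}).  Let $\eta=\langle\psi|A\psi\rangle$, so that
$\|\xi_+\|^2\le\eta$.  Then
\begin{equation}
\eta=\langle\psi|\xi_+\rangle\le\|Q(\lambda)\psi\|\,\sqrt\eta+o(1).
\end{equation}
Hence $\limsup\eta_T\le\|Q(\lambda)\psi\|^2$, and (\ref{threshold}) is
proved.

The threshold has a thermal interpretation.  Let ${\cal S}_T$ be the
closure of the map $F_+\mapsto F_-$, for $F$ supported in
${\cal O}_T$.  The one-particle modular Hamiltonian of the double cone
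is $K_T=-\ln({\cal S}_T^\dagger{\cal S}_T)$.  Let $Q_T$ be its spectral
projector on $K_T>\ln(1/\epsilon_T)$.

For any $\psi$, the vectors $Q_T\psi$ and ${\cal S}_TQ_T\psi$ form a
local pair satisfying (\ref{family}).  If $Q(\lambda)\psi=0$, then
(\ref{weak}) gives $\|Q_T\psi\|^2=\langle\psi|Q_T\psi\rangle\to0$.  In
the other direction, the spectral theorem gives
$\|(1-Q_T)F_+\|^2\le\|F_-\|^2/\epsilon_T$.  By (\ref{ach}) and density,
$\limsup\|(1-Q_T)\psi\|\le\|[1-Q(\lambda)]\psi\|$ for all $\psi$.  Thus
$Q_T\to Q(\lambda)$ strongly for every $\lambda\ge m$.  By
monotonicity, $Q_T\to1$ for $\lambda<m$.  Therefore
\begin{equation}\label{modular}
\frac{K_T}{T}\;\to\;\frac\pi2\,(H+m)
\end{equation}
in the strong resolvent sense.

For comparison, the massless double cone gives $\pi H/2$ \cite{HL}.  A
wedge tangent to the double cone gives $\pi H$ \cite{BW}, which is
also the scale of the Bekenstein type bound of \cite{HLM}.  The limit
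(\ref{modular}) is strictly below this value except for particles at
rest.  For a massive field in two spacetime dimensions, Arias and
Fondevila \cite{AF} recently gave a spectral representation of the
modular Hamiltonian of an interval.  The terms linear in $m$ in their
formal short-distance expansion have the same form as the mass term in
(\ref{modular}).

\section{Conclusions}

Can a local apparatus, then, detect a Philips state?  If the apparatus
is confined to $\R$, or to any fixed bounded region, it cannot do so
exactly, as argued in \cite{MR}.  But the obstruction decays
exponentially with the duration of the measurement in units of the
Compton time.  The postulate (\ref{post}) is a limit of exactly
covariant and causal measurements in field theory, at unit efficiency
and for arbitrary bounded regions.  Equations (\ref{sum}),
(\ref{curve}) and (\ref{threshold}) give the price of locality for
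every apparatus.

Our results concern the free massive scalar field.  The bound
(\ref{main}) holds at finite $T$, while the optimality statements are
asymptotic, and we have not found the best constant in (\ref{sum}).
The causal apparatus of Section \ref{dyn} reproduces the projection
postulate on the detection branch, which is the one that enters
(\ref{post}), but not on the other branch.  Whether the threshold
$\pi T(E+m)/2$ survives in an interacting theory remains open.

\end{document}
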